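\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newcommand{\paraname}{}
\newtheorem{namedpara}[para]{\paraname}
\newenvironment{topic}[1]{\renewcommand{\paraname}{#1}\begin{namedpara}}{\end{namedpara}}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{claim}[equation]{}
\numberwithin{equation}{para}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\oM}{\mathcal M}
\newcommand{\oY}{\mathcal Y}
\newcommand{\oB}{\mathcal B}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\vtet}{v_{\rm tet}}
\newcommand{\voct}{v_{\rm oct}}
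\newcommand{\Vw}{V_{\rm Weeks}}

\begin{document}

\title[Low-volume orbifolds and lens spaces]{Low-volume hyperbolic $3$--orbifolds \\ and lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finitely many exceptions, which $3$--manifolds underlie a closed, orientable hyperbolic $3$--orbifold of volume at most $4/3$. They are exactly the lens spaces. Infinitely many underlying spaces first occur at volume $0.8889\ldots$, the covolume of the Bianchi group of discriminant $-7$. For link orbifolds we also prove a statement with no exceptions: if the volume is at most $1/6$, then the underlying space is spherical or is $\Sph^2\times\Sph^1$.

The main step is to show that a Kleinian group of covolume at most $4/3$ with a torus cusp is generated by the cusp group together with torsion. The proof compares the horoballs that these generators can reach with the largest horoball that they cannot.
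\end{abstract}

\maketitle

\section{Introduction}

Volume is a topological invariant of finite-volume hyperbolic $3$--orbifolds, and its values form a well-ordered set \cite{DM}. Several landmarks in this set are known. Among orientable examples, the smallest orbifold has volume $0.0390\ldots$ \cite{GM2,MM}, and the first accumulation point is $\voct/12=0.3053\ldots$ \cite{Ad2}. The smallest manifold has volume $\Vw=0.9427\ldots$ \cite{GMM,Mi}, and the smallest cusped manifolds have volume $2\vtet=2.0298\ldots$ \cite{CM}. Here $\vtet=1.01494\ldots$ and $\voct=3.66386\ldots$ are the volumes of the regular ideal tetrahedron and octahedron. All manifolds and $3$--orbifolds below are orientable.

\begin{topic}{Underlying spaces of low-volume orbifolds}
Futer and Shalen \cite{FS} asked what a volume bound on a closed hyperbolic $3$--orbifold $\oM$ says about its underlying manifold $M$. When $\vol\oM<0.1491$, they show that $M$ lies in one of three families: small Seifert fibered spaces, certain connected sums, and certain graph manifolds obtained by gluing along one torus. If $\oM$ has no essential turnover, their volume bound rises to $\voct/12$, and to $\voct/6$ if the singular locus is a link.

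Our first result works at a much larger volume. It identifies the manifolds that really occur, apart from a finite set. Put $\omega=(1+\sqrt{-7})/2$, and define
\[
\oB\doteq\HH^3/\PSL_2(\ZZ[\omega]),\qquad V_7\doteq\vol\oB=0.8889\ldots.
\]
\end{topic}

\begin{theorem}\label{Thm:Main}
There is a finite set $\mathbf F$ of closed $3$--manifolds such that, for every closed $3$--manifold $M\notin\mathbf F$, the following are equivalent:
\begin{enumerate}[\:(i)]
\item $M$ underlies a hyperbolic orbifold of volume at most $4/3$.
\item $M$ underlies a hyperbolic orbifold of volume less than $V_7$.
\item $M$ is a lens space.
\end{enumerate}
If $M\notin\mathbf F$, then every hyperbolic orbifold with underlying space $M$ and volume at most $\Vw$ is a Dehn filling of $\oB$. Furthermore, for each $V<V_7$, only finitely many closed manifolds underlie a hyperbolic orbifold of volume at most $V$.
\end{theorem}

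Thus the constant $V_7$ is sharp. The constant $4/3$ cannot be raised to $2\vtet$, because of the fillings of the figure-eight knot.

A \emph{link orbifold} is a closed $3$--orbifold whose singular locus is a $1$--manifold. Atkinson and Futer \cite{AF} conjectured that the smallest hyperbolic link orbifold is a particular quotient of the Weeks manifold, with volume $\Vw/6=0.1571\ldots$. For link orbifolds of at most that volume, \cite[Theorem 1.2]{FS} leaves open infinitely many connected sums, toroidal manifolds and aspherical Seifert fibered spaces. Our second result excludes all of them.

\begin{theorem}\label{Thm:Link}
Let $\oM$ be a hyperbolic link orbifold with $\vol\oM\le 1/6$. Then the underlying space of $\oM$ is a spherical space form or $\Sph^2\times\Sph^1$.
\end{theorem}

Both theorems rest on a result about cusped orbifolds. A \emph{torus cusp} is a cusp whose cross-section is a nonsingular torus.

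\begin{theorem}\label{Thm:Cusp}
Let $\oY=\HH^3/\Gamma$ be a hyperbolic $3$--orbifold with a torus cusp, and let $\Lambda\cong\ZZ^2$ be the group of that cusp.
\begin{enumerate}[\:(a)]
\item If $\vol\oY\le4/3$, then $\Gamma$ is generated by $\Lambda$ and elements of finite order.
\item If $\vol\oY\le0.95$, then $\oY$ is isometric to $\oB$.
\end{enumerate}
In particular, $\oB$ is the unique smallest hyperbolic $3$--orbifold with a torus cusp.
\end{theorem}

Parts (a) and (b) will be proved as Propositions \ref{Prop:Generate} and \ref{Prop:Smallest}.

We note two limitations. The set $\mathbf F$ comes from a compactness argument, and we do not list it. Hence Theorem \ref{Thm:Main} does not subsume the results of \cite{FS}, which have no exceptions. Also, Theorem \ref{Thm:Link} does not settle the Atkinson--Futer conjecture. It reduces that conjecture to the stated underlying spaces.

\begin{topic}{Outline of the proofs}
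Infinitely many underlying spaces can occur at bounded volume only through the filling of a torus cusp. This reduces Theorem \ref{Thm:Main} to Theorem \ref{Thm:Cusp}.

We study the cusp through its horoball pattern, following Meyerhoff \cite{Me}, Adams \cite{Ad1,Ad2}, and Cao and Meyerhoff \cite{CM}. The pairing of horoballs by inversion, and the use of the small horoballs forced by two large ones, go back to Adams. For manifolds, one discards every pattern that produces torsion. Such patterns do occur for orbifolds, so we divide the horoballs into two classes: those in the orbit of the subgroup generated by $\Lambda$ and torsion, and the rest. A largest horoball of the second class must stay away from every horoball of the first. In Section \ref{Sec:Generate} we show that there is no room for it when the volume is at most $4/3$.

In Section \ref{Sec:Smallest} we show that, at smaller volume, the lattice $\Lambda$ must be a ring. This identifies $\oB$. The closest earlier result is Adams's determination of the first three limit volumes \cite{Ad2}. The second of these is $V_7/2$, and is realized by a quotient of $\oB$ with a pillowcase cusp \cite{NR}.

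Section \ref{Sec:Link} treats link orbifolds. If $\pi_1(M)$ is infinite, then elliptic elements generate subgroups of infinite covolume. In the cases we need, a dimension count shows that these are free products. Culler and Shalen's method of paradoxical decompositions \cite{CS} then provides either enough volume or a thick tube about a singular circle. In the latter case we drill out the circle, as in \cite{AF}, and apply Theorem \ref{Thm:Cusp}(a). The main results are assembled in Section \ref{Sec:Proofs}.
\end{topic}

\section{Preliminaries}

This section records the results from the literature on which the main arguments rely. We also use the geometrization theorem to recognize $3$--manifolds from their fundamental groups.

\begin{topic}{Underlying spaces}\label{Armstrong}
Orbifolds are written in calligraphic type. For a Kleinian group $\Gamma$, let $N\trianglelefteq\Gamma$ be the subgroup generated by the elliptic elements. The underlying space of $\HH^3/\Gamma$ has fundamental group $\Gamma/N$ \cite{Ar}.
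\end{topic}

\begin{topic}{Dehn filling}\label{JT}
The following facts are due to Dunbar and Meyerhoff \cite{DM}. Every infinite sequence of distinct closed hyperbolic $3$--orbifolds of volume at most $V$ has a subsequence consisting of Dehn fillings of a single hyperbolic orbifold $\oY$, with $\vol\oY\le V$. Each cusp of $\oY$ is a torus cusp or a pillowcase cusp. On underlying spaces, filling attaches a solid torus in the first case and a ball in the second. Conversely, if a finite-volume hyperbolic orbifold has a single cusp, which is a torus cusp, then all but finitely many of its fillings are hyperbolic and have strictly smaller volume.
\end{topic}

\begin{topic}{Tubes and drilling}\label{Drill}
Let $C$ be a component of the singular locus of a hyperbolic link orbifold $\oM$. Let $\delta(C)$ be the least distance between distinct lifts of $C$ to $\HH^3$. The orbifold $\oM-C$ is hyperbolic. The Agol--Dunfield inequality \cite{AST}, in the form given in \cite[Proposition 4.3]{AF}, states that if $\delta(C)\ge\delta>0$, then
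\[
\vol(\oM-C)\le(\coth^3\delta)\Big(1+\frac{0.91}{\cosh\delta}\Big)\vol\oM.
\]
As $\coth(\log2)=5/3$ and $\cosh(\log2)=5/4$, we obtain
\begin{equation}\label{eight}
\delta(C)\ge\log2\quad\Longrightarrow\quad\vol(\oM-C)\le8\vol\oM.
\end{equation}
If $C$ has order at least $4$, then a theorem of Gehring and Martin \cite[Theorem 4.18]{GM1} gives $\cosh\delta(C)\ge(1+\sqrt3)/2$. (See also the proof of \cite[Proposition 3.2]{AF2}.) In particular, $\delta(C)>\log2$ in this case.
\end{topic}

\begin{topic}{The $\log 3$ theorem}\label{Log3}
If $f$ and $g$ freely generate a convex cocompact Kleinian group, then each point of $\HH^3$ is moved a distance at least $\log3$ by $f$ or by $g$ \cite{CS}.
\end{topic}

\section{Horoball patterns}\label{Sec:Patterns}

This section sets up notation for a torus cusp and proves three elementary lemmas. Throughout Sections \ref{Sec:Patterns}--\ref{Sec:Smallest}, $\oY=\HH^3/\Gamma$ has finite volume, and the stabilizer of $\infty$ in $\Gamma<\PSL_2(\CC)$ is a lattice $\Lambda\subset\CC$ of translations $T_\lambda\colon z\mapsto z+\lambda$.

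\begin{topic}{Centers and levels}\label{Levels}
The \emph{level} of $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma-\Lambda$ is $|c|$. The point $p=\gamma\infty=a/c$ is called a \emph{center}, and its level is $c(p)\doteq|c|$. The $\Lambda$--orbits of centers correspond to the double cosets $\Lambda\gamma\Lambda\neq\Lambda$, and only finitely many have level below a given bound. We conjugate $\Gamma$ so that the least level is $1$. Centers of level $1$ will be called \emph{full}. We set
\begin{itemize}
\item $A\doteq$ the area of $\CC/\Lambda$,
\item $j\doteq$ the number of $\Lambda$--orbits of full centers, and
\item $m\doteq$ the least level greater than $1$.
\end{itemize}
For distinct centers $p=\gamma\infty$ and $q=\gamma'\infty$, matrix multiplication gives
\begin{equation}\label{dist}
|p-q|\,c(p)\,c(q)=\text{the level of }\gamma^{-1}\gamma'.
\end{equation}
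In particular, the set of full centers is $1$--separated, and so is $\Lambda$. We often use the planar packing bound: a $\Lambda$--invariant, $r$--separated set with $n$ orbits forces $A\ge nr^2\sqrt3/2$.

The horoball at height $1$ projects to an embedded cusp neighborhood of volume $A/2$. Horoball packings have density at most $\sqrt3/(2\vtet)$ \cite{Bo,Me}, so
\begin{equation}\label{boro}
A\le(\sqrt3/\vtet)\vol\oY<1.7066\vol\oY.
\end{equation}

Inversion permutes the double cosets of each level. The following observation is due to Adams.
\begin{claim}\label{invol}
If $\gamma\infty-\gamma^{-1}\infty\in\Lambda$, then $\Lambda\gamma$ contains an involution.
\end{claim}
Indeed, the difference is $\lambda=(a+d)/c$, and $T_{-\lambda}\gamma$ has trace $0$.
\end{topic}

\begin{lemma}\label{Lem:Ford}
Let $\rho(z)$ be the distance from $z$ to the set of full centers. For $1\le k\le m^2$,
\[
\vol\oY\ \ge\ \frac12\int_{\CC/\Lambda}\frac{d\,\mathrm{area}}{\max\{1-\rho^2,\,1/k\}}\ \ge\ \frac{kA}2-\frac{j\pi}2\,(k-1-\log k).
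\]
\end{lemma}

\begin{proof}
Consider the hemispheres of radius $1/c(p)$ about the centers $p$. The region above all of them, taken modulo $\Lambda$, is the Ford domain of $\Gamma$. If its floor has height $t(z)$ over $z$, then $\vol\oY=\int 1/(2t^2)$. Since $t^2\le\max\{1-\rho^2,1/k\}$, the first inequality holds. The integrand equals $k$ except within distance $\sqrt{1-1/k}$ of a full center. The second inequality therefore follows from
\[
\int_{|z|^2\le1-1/k}\Big(k-\frac1{1-|z|^2}\Big)\,d\,\mathrm{area}=\pi(k-1-\log k).\qedhere
\]
\end{proof}

\begin{topic}{One orbit of full centers}\label{One}
Suppose $j=1$. By \ref{invol}, $\Gamma$ contains an involution of level $1$. After conjugating by a Euclidean motion, we may take it to be $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and we always do so. The set of full centers is then $\Lambda$, and every element of level $1$ lies in $\Lambda S\Lambda$. Hence:
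\begin{claim}\label{levelone}
An element of level $1$ has $c=\pm1$ and $a\in\Lambda$.
\end{claim}
For $0\ne\lambda\in\Lambda$, the element $ST_{-\lambda}S$ has first column $\pm(1,\lambda)$. So $1/\lambda$ is a center of level $|\lambda|$, and $|\lambda|=1$ is possible only for $\lambda=\pm1$.
\end{topic}

\begin{lemma}\label{Lem:Descent}
Suppose $j=1$.
\begin{enumerate}[\:$(1)$]
\item If some center of level $m$ lies at distance less than $1$ from $\Lambda$, then $m=|\lambda|$ for some $\lambda\in\Lambda$.
\item If every point of $\CC$ lies at distance less than $1$ from $\Lambda$, then $\Gamma=\langle\Lambda,S\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma\infty$ lies at distance less than $1$ from $\Lambda$, we may multiply $\gamma$ on the left by a translation so that $|a|<|c|$. The first column of $S\gamma$ is $(-c,a)$. Induction on the level proves (2). In the setting of (1) we have $a\neq0$, because the center $0$ is full. So $S\gamma$ has level $1$, and \ref{levelone} gives $c\in\Lambda$.
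\end{proof}

\begin{topic}{Rows and holes}\label{Rows}
Suppose $j=1$ and $A<2\sqrt3$. Let $\alpha$ be a shortest non-zero vector of $\Lambda$, and write
\[
\ell\doteq|\alpha|=2\sin\varphi\quad(0<\varphi<\pi/2),\qquad s\doteq\ell^2.
\]
We have $1\le s\le2A/\sqrt3$. A \emph{row} is a line parallel to $\alpha$ through a lattice point. We regard rows as horizontal. Adjacent rows are at distance $A/\ell$. Put $\eta\doteq A/\ell-2\cos\varphi$, so that
\begin{equation}\label{area}
A=\sqrt{s(4-s)}+\ell\eta.
\end{equation}
A \emph{hole} is a point of $\CC$ at distance at least $1$ from $\Lambda$.
\end{topic}

\begin{lemma}\label{Lem:Holes}
If there is a hole, then $\eta\ge0$. If there are two holes whose distance in $\CC/\Lambda$ is at least $r$, then $\eta^2\ge r^2-s/4$ and $\eta\ge r\sin(\varphi/2)$.
\end{lemma}

\begin{proof}
Translate the holes into the strip between two fixed adjacent rows. Consider one hole, at distance $y$ from the lower row. Let $\xi\in[0,\ell/2]$ be its horizontal distance from the nearest midpoint of two consecutive lattice points of that row. By concavity in $\xi$,
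\[
y\ge\sqrt{1-(\ell/2-\xi)^2}\ge\cos\varphi+\xi\tan(\varphi/2).
\]
The same holds for the upper row, with an analogous number $\bar\xi$. Hence every hole in the strip lies in a horizontal band of width $\eta\ge0$, and satisfies $(\xi+\bar\xi)\tan(\varphi/2)\le\eta$.

Now take two holes, with parameters $\xi_i,\bar\xi_i$. Translate one by a multiple of $\alpha$ so that their horizontal distance $\Delta$ is at most $\ell/2$. Then $r^2\le\eta^2+\Delta^2$, which gives the first inequality. We also have $\Delta\le\xi_1+\xi_2$ and $\Delta\le\bar\xi_1+\bar\xi_2$. Adding these gives $\Delta\tan(\varphi/2)\le\eta$, so $r^2\le\eta^2/\sin^2(\varphi/2)$.
\end{proof}

\section{Generation by a cusp and torsion}\label{Sec:Generate}

The goal of this section is the following result, which is Theorem \ref{Thm:Cusp}(a).

\begin{proposition}\label{Prop:Generate}
If $\vol\oY\le4/3$, then $\Gamma=\Lambda N$.
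\end{proposition}

We argue by contradiction. Lemma \ref{Lem:Foreign} produces two centers that avoid the orbit of $\Lambda N$. Lemma \ref{Lem:jOne} uses them to show that $j=1$. The proof then divides according to the length of $\alpha$.

\begin{topic}{Standing hypotheses}
In this section we assume that $\vol\oY\le4/3$ and that the subgroup $\Lambda N$ is proper. By \eqref{boro},
\begin{equation}\label{Abound}
A<2.276.
\end{equation}
A center $\gamma\infty$ is \emph{native} if $\gamma\in\Lambda N$, and \emph{foreign} otherwise. Fix $g\in\Gamma-\Lambda N$ of least possible level $\mu$, and put $x\doteq g\infty$ and $x'\doteq g^{-1}\infty$.
\end{topic}

\begin{lemma}\label{Lem:Foreign}
We have $x-x'\notin\Lambda$. Each of $x$ and $x'$ is at distance at least $1/c(p)$ from every native center $p$.
\end{lemma}

\begin{proof}
The first assertion follows from \ref{invol}, since involutions lie in $N$. If $p=h\infty$ with $h\in\Lambda N$, then $h^{-1}g^{\pm1}\notin\Lambda N$ has level at least $\mu$. Now apply \eqref{dist}.
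\end{proof}

\begin{lemma}\label{Lem:jOne}
We have $j=1$.
\end{lemma}

\begin{proof}
Since $A<3\sqrt3/2$, an invariant $1$--separated set has at most two orbits. So $j\le2$. Suppose $j=2$. If all full centers were native, then by Lemma \ref{Lem:Foreign} we could adjoin $x+\Lambda$ as a third orbit. Hence $\mu=1$, and the elements of level $1$ form the two distinct double cosets $\Lambda g^{\pm1}\Lambda$. After conjugating by a Euclidean motion, we have $g=\left(\begin{smallmatrix}x&-1\\1&0\end{smallmatrix}\right)$. The full centers form the set $\Lambda\cup(x+\Lambda)$, and every element of level $1$ has $c=\pm1$. We claim:

\begin{claim}\label{sep}
Distinct full centers are at distance at least $m$.
\end{claim}

By \eqref{dist}, it suffices to exclude distance $1$. Let $\lambda\in\Lambda$. The element $gT_\lambda g$ has lower left entry $x+\lambda$. If $|x+\lambda|=1$, it follows that $x+\lambda=\pm1$. Then $T_\lambda g$ has trace $\pm1$ and is elliptic, contrary to $g\notin\Lambda N$. Next, $h=g^{-1}T_\lambda g=\left(\begin{smallmatrix}1&0\\-\lambda&1\end{smallmatrix}\right)$. If $|\lambda|=1$, it follows that $\lambda=\pm1$, so $h\infty$ and $h^{-1}\infty$ both lie in $\Lambda$. This is impossible, since inversion interchanges the two double cosets of level $1$. This proves \ref{sep}.

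Thus $A\ge\sqrt3m^2$, and so $m^2<2$. Let $u$ be a center of level $m$. Place a disk of radius $m/2$ about each full center, and a disk of radius $1/m-m/2$ about each point of $u+\Lambda$. By \ref{sep} and \eqref{dist}, these disks have disjoint interiors. Hence
\[
A\ge\pi\Big(\frac{3m^2}4+\frac1{m^2}-1\Big)\ge\pi(\sqrt3-1)>2.29,
\]
contradicting \eqref{Abound}.
\end{proof}

We may now use the notation of \S\ref{One} and \S\ref{Rows}. Since $S\in N$, the centers $\lambda$ and $1/\lambda$ of \S\ref{One} are native. In particular, $x$ and $x'$ are holes.

\begin{lemma}\label{Lem:TwoHoles}
If $m$ is not the length of a vector of $\Lambda$, then there are two holes whose distance in $\CC/\Lambda$ is at least $1/m^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Descent}, a center $u$ of level $m$ is a hole. If $u$ is native, then $u$ and $x$ are at distance at least $1/m$ in $\CC/\Lambda$. If $u$ is foreign, then $\mu=m$, and \eqref{dist} shows that $x$ and $x'$ have the required property.
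\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Generate}]
By \eqref{Abound} we have $1\le s<2.63$. We derive a contradiction in each of three cases.

\smallskip
{\bf Case I: $1<s\le8/5$.} Let $\theta$ be the angle between the vectors $\alpha$ and $u\doteq1/\alpha$. The center $u$ has level $\ell>1$, so \eqref{dist} gives
\[
1/s\le|u\mp\alpha|^2=1/s+s\mp2\cos\theta.
\]
Thus $|\cos\theta|\le s/2$. Put $\kappa\doteq\sqrt{1/s-s/4}$ and $y_0\doteq|\sin\theta|/\ell$. Since $s^2<3$, we have $\kappa\le y_0\le1/\ell<2\kappa$.

On each side of each row, at distance $y_0$, there is a horizontal line carrying points of $\pm u+\Lambda$ at intervals of length $\ell$. These are native centers of level $\ell$. By Lemma \ref{Lem:Foreign}, $x$ is at distance at least $\kappa$ from each such line. So the distance $y$ from $x$ to any row satisfies $|y-y_0|\ge\kappa$. It also satisfies $y\ge\cos\varphi\ge\kappa$, because $x$ is a hole. Hence $y\ge y_0+\kappa\ge2\kappa$. Applying this to the rows on both sides of $x$ gives
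\[
A\ge4\ell\kappa=4\sqrt{1-s^2/4}\ge2.4,
\]
contradicting \eqref{Abound}.

\smallskip
{\bf Case II: $s>8/5$.} We have $A\ge1.959$. This follows from \eqref{area} and Lemma \ref{Lem:Holes} when $s\le12/5$, and from $A\ge s\sqrt3/2$ otherwise. If $m^2\ge8/5$, then Lemma \ref{Lem:Ford} with $k=8/5$ gives $\vol\oY>1.36$.

So $m^2<8/5<s$. By Lemma \ref{Lem:TwoHoles}, we may apply Lemma \ref{Lem:Holes} with $r=1/m^2>5/8$. The quantity $\ell\sin(\varphi/2)$ increases with $s$. Hence \eqref{area} gives
\[
A\ge1.959+0.424\,r\ \text{ if } s\le12/5,\qquad A\ge1.898+0.664\,r\ \text{ if }12/5\le s<2.63.
\]
The second bound exceeds the first, so the first holds throughout. If $m^2\le4/3$, it gives $A\ge2.277$, contradicting \eqref{Abound}. Otherwise it gives $A\ge2.224$, and Lemma \ref{Lem:Ford} with $k=4/3$ gives $\vol\oY>1.41$.

\smallskip
{\bf Case III: $s=1$.} Here $\alpha=\pm1$ and $\varphi=\pi/6$, and adjacent rows are at distance $A\ge\sqrt3$. So every lattice vector other than $0,\pm1$ has length at least $\sqrt3$. If $m^2<3$, then Lemmas \ref{Lem:TwoHoles} and \ref{Lem:Holes} give
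\[
A=\sqrt3+\eta,\qquad\eta^2\ge m^{-4}-1/4,\qquad\eta\ge m^{-2}\sin(\pi/12).
\]
For $m^2\le4/3$ this yields $A>2.29$, contradicting \eqref{Abound}. The remaining values are covered by the table below. In each line we bound $A$ using the right endpoint, and then apply Lemma \ref{Lem:Ford} with $k$ equal to the left endpoint.
\[
\begin{array}{c|c|c}
\text{range of }m^2&\text{lower bound for }A&\text{lower bound for }\vol\oY\\\hline
{[4/3,\ 1.55]}&2.139&1.354\\
{[1.55,\ 1.8]}&1.974&1.354\\
{[1.8,\ 2]}&1.861&1.341\\
{[2,\ 3)}&1.818&1.335
\end{array}
\]
Each entry of the last column exceeds $4/3$.

Finally, suppose $m^2\ge3$. We use the integral in Lemma \ref{Lem:Ford} with $k=3$. The rectangle of points $\xi+iy$ with $|\xi|<1/2$ and $|y|<\sqrt3/2$ embeds in $\CC/\Lambda$, and $\rho\ge|y|$ on it. Where $|y|\le3/5$ we have $\rho^2=\xi^2+y^2<2/3$, so the integrand there is at least $(1-y^2)^{-1}+\xi^2$. Therefore
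\[
\vol\oY\ \ge\ \int_0^{\sqrt{2/3}}\frac{dy}{1-y^2}+3\Big(\frac{\sqrt3}2-\sqrt{\frac23}\Big)+\frac35\cdot\frac1{12}\ >\ 1.344.
\]
This is again a contradiction.
\end{proof}

\section{The smallest orbifold with a torus cusp}\label{Sec:Smallest}

In this section we drop the standing hypotheses of Section \ref{Sec:Generate} and prove Theorem \ref{Thm:Cusp}(b). We show first that $1\in\Lambda$, and then that $\Lambda$ is closed under multiplication.

\begin{proposition}\label{Prop:Smallest}
If $\vol\oY\le0.95$, then $\Gamma$ is conjugate to $\PSL_2(\ZZ[\omega])$.
\end{proposition}

\begin{proof}
By \eqref{boro} we have $A<1.622<\sqrt3$. So $j=1$ and $s<2$. By \eqref{area} and Lemma \ref{Lem:Holes}, there are no holes. Lemma \ref{Lem:Descent} now shows that $\Gamma=\langle\Lambda,S\rangle$, and that $m$ is the length of a lattice vector. We also note:

\begin{claim}\label{notboth}
The inequalities $A\ge3/2$ and $m^2\ge3/2$ cannot both hold.
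\end{claim}

Indeed, Lemma \ref{Lem:Ford} with $k=3/2$ would give $\vol\oY>0.97$. Next, we claim:

\begin{claim}\label{hasone}
We have $1\in\Lambda$.
\end{claim}

Suppose not. Then $\ell>1$, and so $m=\ell$. Let $u=1/\alpha$, and let $\theta$ be the angle between $u$ and $\alpha$. For $0\ne\lambda\in\Lambda$, the element that relates the centers $u$ and $\lambda$ in \eqref{dist} has lower left entry $\pm(1-\alpha\lambda)$. By \ref{levelone}, either $\alpha\lambda=2$ or this entry has modulus at least $\ell$. In other words, either $\lambda=2u$ or $|u-\lambda|\ge1$.

Since $s<2$, we have $2u\ne\pm\alpha$. So $|u\mp\alpha|\ge1$, which gives
\[
2|\sin\theta|\ge f(s)\doteq\sqrt{4-(s+1/s-1)^2}.
\]
Let $R$ be the first row beyond the row through $0$, on the side containing $u$. If $2u\in R$, then $A=2|\sin\theta|$. Otherwise $u$ is at distance at least $\cos\varphi$ from $R$. As $|u|<1<A/\ell+\cos\varphi$, the point $u$ lies between the two rows, and so
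\[
A\ge|\sin\theta|+\ell\cos\varphi\ge|\sin\theta|+\sqrt3/2.
\]
In either case $A\ge f(s)$, because $f\le\sqrt3$. The function $f$ is decreasing, with $f(3/2)>1.624$ and $f(7/4)>3/2$. Hence $m^2=s>3/2$, and $A\ge\max\{f(s),s\sqrt3/2\}>3/2$. This contradicts \ref{notboth}, and proves \ref{hasone}.

Write $\Lambda=\ZZ+\ZZ\beta$, where $\beta=\xi+iA$, $|\xi|\le1/2$ and $|\beta|>1$. Then $m\ge\min\{2,|\beta|\}$. By \ref{notboth} we have $A<3/2$, and so $m\ge|\beta|$. Let $n\in\{-1,0,1\}$ be an integer nearest to $2\xi$, and put
\[
z\doteq\beta(n-\beta)=A^2+\xi(n-\xi)+iA(n-2\xi).
\]
Then $1/2\le\operatorname{Re}z\le5/2$ and $|\operatorname{Im}z|\le3/4$. Hence $|z-1|<1$ or $|z-2|<1$.

The element $\gamma=T_\beta ST_{n-\beta}ST_\beta S$ has first column $(\beta(z-2),\,z-1)$, and $S\gamma$ has first column $(1-z,\,\beta(z-2))$. If $|z-1|<1$, then $\gamma\in\Lambda$ and $z=1$. If $|z-2|<1$, then either $z=2$, or $S\gamma$ has level less than $m$, in which case \ref{levelone} gives $1-z\in\Lambda$. In every case $z\in\Lambda$, so $\beta^2\in\Lambda$.

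Thus $\Lambda$ is an imaginary quadratic order, of covolume less than $3/2$ and with no units other than $\pm1$. So it is $\ZZ[\omega]$ or $\ZZ[\sqrt{-2}]$. Both rings are Euclidean, so $\Gamma=\langle\Lambda,S\rangle=\PSL_2(\Lambda)$. By Humbert's formula $|D|^{3/2}\zeta_K(2)/4\pi^2$ \cite{MR}, the two covolumes are $0.8889\ldots$ and $1.0038\ldots$. The second is excluded by hypothesis.
\end{proof}

\begin{lemma}\label{Lem:Lens}
All but finitely many lens spaces underlie a hyperbolic Dehn filling of $\oB$ with volume less than $V_7$.
\end{lemma}

\begin{proof}
The ring $\ZZ[\omega]$ is Euclidean with units $\pm1$. So $\oB$ has a single cusp, which is a torus cusp, and its group is generated by $S$, $T_1$ and $T_\omega$. Let $W$ be the underlying space of $\oB$ with an open cusp neighborhood removed. Since $S$ and $T_1S$ are elliptic, \S\ref{Armstrong} shows that $\pi_1(W)$ is generated by $T_\omega$, and that $T_1$ is trivial in it. As $\partial W$ is a torus, $W$ is a solid torus with meridian $1$. Filling along a primitive vector $q+p\omega$ gives the lens space $L(p,q)$, up to orientation. Now apply \S\ref{JT}.
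\end{proof}

\section{Singular circles}\label{Sec:Link}

In this section $\oM=\HH^3/\Gamma$ is a hyperbolic link orbifold, with underlying space $M$. Thus $\Gamma$ has no parabolics, and its finite subgroups are cyclic. We show that when $\pi_1(M)$ is large enough, either $\oM$ has a thick singular tube or its volume exceeds $1/6$.

\begin{lemma}\label{Lem:Free}
Let $H<\Gamma$ be a non-elementary subgroup of infinite index. Suppose that one of the following holds:
\begin{enumerate}[\:(a)]
\item All torsion in $\Gamma$ has order at most $3$, and $H$ is generated by two elements of order $3$.
\item All torsion in $\Gamma$ has order $2$, and $H$ is generated by an involution and one other element.
\item All torsion in $\Gamma$ has order $2$, and $H$ is generated by three involutions.
\end{enumerate}
Then $H$ is convex cocompact. On the given generators, it is the free product $\ZZ_3*\ZZ_3$, $\ZZ_2*\ZZ$ or $\ZZ_2*\ZZ_2*\ZZ_2$, respectively.
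\end{lemma}

\begin{proof}
By the tameness and covering theorems \cite{Ag,CG,Ca}, either $H$ is convex cocompact or it is virtually a closed surface group. In the second case, since $H$ has no non-trivial finite normal subgroup, Nielsen realization \cite{Ke} makes it isomorphic to a cocompact discrete subgroup of $\operatorname{Isom}(\HH^2)<\PSL_2(\CC)$. In either case $H$ is isomorphic to a convex cocompact group $H'$ whose domain of discontinuity $\Omega$ is non-empty.

The components of $\Omega/H'$ are closed hyperbolic $2$--orbifolds, say of genus $g_i$ with $k_i$ cone points. The quasiconformal deformation space of $H'$ has complex dimension
\[
d\doteq\sum_i(3g_i-3+k_i),
\]
and it injects into the set of conjugacy classes of representations \cite{Kr}. We claim:

\begin{claim}\label{dim}
We have $d\ge1$ in case (a), $d\ge2$ in case (b), and $d\ge3$ in case (c).
\end{claim}

In case (a) this holds because a sphere with three cone points of order at most $3$ is not hyperbolic. In cases (b) and (c), a sphere has $k_i\ge5$ and a torus has $k_i\ge1$. Moreover $\sum k_i$ is even, because the singular locus of the compact orbifold $(\HH^3\cup\Omega)/H'$ consists of arcs and circles. If $d\le1$, the boundary would be a single torus with one cone point, contrary to parity. In case (c) the underlying space of $(\HH^3\cup\Omega)/H'$ is simply connected, by \S\ref{Armstrong}, so every $g_i$ is $0$. If $d\le2$, the boundary would be a single sphere with five cone points, again contrary to parity. This proves \ref{dim}.

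The elements of order $2$ in $\PSL_2(\CC)$ form a connected complex manifold of dimension $2$, as do the elements of order $3$. So the tuples of the type described in (a), (b) or (c) form a connected complex manifold $X$, of dimension $4$, $5$ or $6$. The quasiconformal conjugates of the generating tuple of $H'$ form a family of dimension $d+3\ge\dim X$, which therefore contains an open subset of $X$. By the identity theorem, every relation of $H$ holds on all of $X$. Since $X$ contains tuples generating the free product, $H$ is that free product. In particular $H$ is virtually free, so it is not virtually a closed surface group. Hence it is convex cocompact.
\end{proof}

The next proof adapts the measure argument of \cite{CS} to elliptic generators.

\begin{lemma}\label{Lem:Three}
Suppose that $\pi_1(M)$ is infinite, and that all torsion in $\Gamma$ has order at most $3$. Then every singular component $C$ of order $3$ has $\delta(C)\ge\log2$.
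\end{lemma}

\begin{proof}
Let $a,b\in\Gamma$ be rotations of order $3$ about two lifts of $C$ at distance $\delta=\delta(C)$. Let $x$ and $y$ be the closest points on their respective axes. The group $H=\langle a,b\rangle$ is non-elementary and lies in $N$, which has infinite index. By Lemma \ref{Lem:Free}, $H=\ZZ_3*\ZZ_3$ is convex cocompact, so its limit set has measure zero.

Choose a Borel set $F\subset\partial\HH^3$ whose $H$--translates are disjoint and have union of full measure. Let $U'$ be the union of the sets $hF$ for which the reduced word $h$ begins with $a^{\pm1}$. Let $U$ be the union of the remaining translates. The three $\langle a\rangle$--translates of $U$ are disjoint, and so are the three $\langle b\rangle$--translates of $U'$. If $\nu_x,\nu_y$ are the visual probability measures, it follows that $\nu_x(U)+\nu_y(U')\le2/3$.

Among all partitions of the sphere into two sets, this sum is least when each point is assigned to the measure of smaller density. That partition is cut out by the plane bisecting $[x,y]$, and it gives the value $1-\tanh(\delta/2)=2/(1+e^\delta)$. Hence $e^\delta\ge2$.
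\end{proof}

\begin{lemma}\label{Lem:Two}
Suppose that $\pi_1(M)$ is not virtually cyclic, and that all torsion in $\Gamma$ has order $2$. Let $C$ be a singular component. Then $\delta(C)\ge\log2$ or $\vol\oM>0.198$.
\end{lemma}

\begin{proof}
Let $L\subset\HH^3$ be a lift of $C$, and let $a\in\Gamma$ be the involution with axis $L$. Finite subgroups of $\Gamma$ have order at most $2$, so no element reverses $L$. The stabilizer $\Gamma_L$ thus acts on $L$ with kernel $\langle a\rangle$, by translations through the multiples of some $\tau>0$. By \S\ref{Armstrong}, any subgroup generated by involutions and one further element has infinite index in $\Gamma$. We claim:

\begin{claim}\label{goodpoint}
Some point $x\in L$ is moved at least $\log3$ by every involution $b\ne a$ in $\Gamma$.
\end{claim}

For each such $b$, the element $ab$ is loxodromic, and its axis $P_b$ is the common perpendicular of $L$ and the axis of $b$. The set $I_b\doteq\{x\in L:d(x,bx)<\log3\}$ is open and bounded. Suppose $x\in I_b\cap I_{b'}$. Then $ab$ and $ab'$ both move $x$ less than $\log3$. By Lemma \ref{Lem:Free}(c) and \S\ref{Log3}, the group $\langle a,b,b'\rangle$ is elementary, so $P_b=P_{b'}$.

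For each line $P$, let $J_P$ be the union of the sets $I_b$ with $P_b=P$. Only finitely many of these $I_b$ are non-empty, since the corresponding involutions move the point $P\cap L$ less than $\log3$. So the sets $J_P$ are bounded, open and pairwise disjoint. They cannot cover the connected line $L$, and \ref{goodpoint} follows. We now claim:

\begin{claim}\label{allmove}
The point $x$ is moved at least $\log3$ by every $g\in\Gamma-\Gamma_L$.
\end{claim}

If $\langle a,g\rangle$ is non-elementary, then by Lemma \ref{Lem:Free}(b), the elements $g$ and $aga$ freely generate a convex cocompact group. They move $x$ equally far, so \S\ref{Log3} applies. If $\langle a,g\rangle$ is elementary, then it is infinite, so it preserves a line other than $L$. This line is reversed by $a$, and hence by one of $g$ and $ag$. That element is an involution $b\ne a$ with $d(x,bx)=d(x,gx)$, so \ref{goodpoint} applies. This proves \ref{allmove}.

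Suppose $\tau\le2/5$. Every point of $L$ is within $1/5$ of $\Gamma_Lx$, so \ref{allmove} gives $\delta(C)\ge\log3-2/5>\log2$.

Suppose $\tau>2/5$. Let $B$ be the open ball of radius $R=(\log3)/2$ about $x$. Let $D$ be the set of points of $B$ whose projection to $L$ is less than $1/5$ from $x$. By \ref{allmove}, $D/\langle a\rangle$ embeds in $\oM$. The cross-section of $B$ perpendicular to $L$, at distance $t$ from $x$, has radius $r(t)$ given by $\cosh r\cosh t=\cosh R=2/\sqrt3$. Hence
\[
\vol\oM\ge\frac\pi2\int_{-1/5}^{1/5}\sinh^2r(t)\,dt=\frac\pi2\Big(\frac83\tanh\frac15-\frac25\Big)>0.198.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{Sec:Proofs}

It remains to prove Theorems \ref{Thm:Main} and \ref{Thm:Link}. Both use Proposition \ref{Prop:Generate} through the following consequence.

\begin{lemma}\label{Lem:Cyclic}
Let $\oY$ be a hyperbolic $3$--orbifold with a torus cusp and with $\vol\oY\le4/3$. If $M$ underlies a closed Dehn filling of $\oY$, then $\pi_1(M)$ is cyclic.
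\end{lemma}

\begin{proof}
The group of $\oY$ maps onto $\pi_1(M)$, and $N$ lies in the kernel. By Proposition \ref{Prop:Generate}, the cusp group $\Lambda$ already maps onto $\pi_1(M)$. This map factors through the fundamental group of the attached solid torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\oM_1,\oM_2,\ldots$ be closed hyperbolic orbifolds of volume at most $V$, whose underlying spaces $M_i$ are pairwise non-homeomorphic. By \S\ref{JT}, after passing to a subsequence they are fillings of one orbifold $\oY$ with $\vol\oY\le V$. If every cusp of $\oY$ were a pillowcase, all the $M_i$ would be homeomorphic. So $\oY$ has a torus cusp. We draw three conclusions.

First, $V\ge V_7$ by Proposition \ref{Prop:Smallest}. This proves the last assertion of the theorem.

Second, if $V=\Vw$, then $\oY=\oB$ by the same proposition. So only finitely many manifolds underlie an orbifold of volume at most $\Vw$ that is not a filling of $\oB$.

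Third, if $V=4/3$, then the groups $\pi_1(M_i)$ in the subsequence are cyclic, by Lemma \ref{Lem:Cyclic}. A closed $3$--manifold with cyclic fundamental group is $\Sph^3$, $\Sph^2\times\Sph^1$ or a lens space. So (i) implies (iii) for all but finitely many $M$.

By Lemma \ref{Lem:Lens}, (iii) implies (ii) for all but finitely many $M$. Clearly (ii) implies (i). We take $\mathbf F$ to be the union of the three finite exceptional sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Link}]
Suppose that the underlying space $M$ is neither spherical nor $\Sph^2\times\Sph^1$. Then $\pi_1(M)$ is infinite and non-cyclic. We must show that $\vol\oM>1/6$. If the singular locus is empty, then $\vol\oM\ge\Vw$. Otherwise let $C$ be a singular component of the largest order $n$.

If $\delta(C)\ge\log2$, we are done. Indeed, $\oM$ is a filling of $\oM-C$, which has a torus cusp, so Lemma \ref{Lem:Cyclic} and \eqref{eight} give
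\[
4/3<\vol(\oM-C)\le8\vol\oM.
\]
This covers the case $n\ge4$, by \S\ref{Drill}, and the case $n=3$, by Lemma \ref{Lem:Three}. If $n=2$ and $\pi_1(M)$ is not virtually cyclic, then both alternatives of Lemma \ref{Lem:Two} give $\vol\oM>1/6$.

In the remaining case, $n=2$ and $M=\RP^3\#\RP^3$. The singular locus meets the separating sphere in an even number of points. So its preimage in the double cover $\Sph^2\times\Sph^1$ is null-homologous mod $2$, and there is a double cover of $\Sph^2\times\Sph^1$ branched along that preimage. This is a hyperbolic manifold covering $\oM$ with degree $4$. Hence $\vol\oM\ge\Vw/4>1/6$.
\end{proof}

\end{document}
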